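\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand\bbr{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\mi{^{-1}}
\newcommand\an{^{\mathrm{an}}}
\newcommand\eps{\varepsilon}
\newcommand\PSH{\mathrm{PSH}}
\newcommand\refmetric{\phi_{\mathrm{ref}}}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that non-Archimedean metrics of finite energy form a geodesic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent Reboulet proved that, under continuity of envelopes, the finite-energy metrics on an ample line bundle over a non-Archimedean field form a metric space in which maximal psh segments are geodesics. We deduce this theorem, over an arbitrary non-Archimedean field, from the Hilbert--Samuel formula and three inequalities between determinants of supnorms.
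\end{abstract}

\tableofcontents

\section*{Introduction.}

\paragraph{The complex picture.} On a polarized complex manifold, Darvas \cite{Dar} equipped the plurisubharmonic (psh) metrics of finite Monge--Amp\`ere energy with a distance $d_1$, which can be computed from energies and envelopes alone. Any two such metrics are joined by a largest psh segment. This segment is a geodesic, and the energy is affine along it.

\paragraph{The non-Archimedean theorem.} Let now $L$ be an ample line bundle on a geometrically integral projective variety $X$ of dimension $d$ over a complete non-Archimedean field. Write $E$ for the Monge--Amp\`ere energy, $\cE^1(L)$ for the set of psh metrics of finite energy, and $P(f)$ for the supremum of the psh metrics below $f$. Set $P(\phi_0,\phi_1)=P(\min(\phi_0,\phi_1))$ and
$$d_1(\phi_0,\phi_1)=E(\phi_0)+E(\phi_1)-2E(P(\phi_0,\phi_1)).$$
\emph{Continuity of envelopes} is the condition that $P(f)$ be continuous whenever $f$ is; see \cite{Wu} and \cite{FHX} for recently established cases. The other definitions are recalled in Section \ref{sec:metrics}. Our aim is a short proof of the main result of \cite{Reb}.

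\paragraph{Theorem A (Reboulet).} Suppose that continuity of envelopes holds, and let $\phi_0,\phi_1\in\cE^1(L)$. Then $P(\phi_0,\phi_1)\in\cE^1(L)$, and:
\begin{enumerate}
\item $d_1$ is a distance on $\cE^1(L)$;
\item $\phi_0$ and $\phi_1$ are joined by a maximal psh segment $t\mapsto\phi_t$;
\item every $\phi_t$ has finite energy;
\item $d_1(\phi_t,\phi_{t'})=|t-t'|\,d_1(\phi_0,\phi_1)$ for all $t,t'\in[0,1]$;
\item $E$ is affine along this segment, and along no other psh segment from $\phi_0$ to $\phi_1$.
\end{enumerate}
Statement (1) remains true without continuity of envelopes.

\bigskip\noindent In the last assertion $P(\phi_0,\phi_1)$ is not known to be psh. Following \cite{BJ1}, its energy is understood as the supremum of the energies of its psh minorants.

\paragraph{Earlier proofs.} The proof in \cite{Reb} has three parts. The maximal segment is constructed with a non-Archimedean Kiselman principle. It is then identified with a limit of geodesics in spaces of norms. This step requires metric convexity and submultiplicativity of these geodesics, spectral measures, the theory of the asymptotic Fubini--Study operator \cite{RebFS}, and the Hilbert--Samuel formula of \cite{BE}. Finally, an argument of Boucksom and Jonsson shows that $d_1$ separates points, using Hodge index estimates and the fact that divisorial points determine psh metrics. Over a trivially valued field, \cite{BJ1} constructs $d_1$ without continuity of envelopes, again by means of Hodge index estimates. We know of no other proof of the whole of Theorem A.

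\paragraph{Strategy of proof.} Of these tools we keep the Hilbert--Samuel formula, which expresses $E$ through determinants of the supnorms $\|\cdot\|_\phi$ on $H^0(X,mL)$. We estimate these determinants in three ways.
\begin{itemize}
\item \emph{Lower bounds} (Proposition \ref{prop:transfer}). By Hadamard's inequality, a bound on the supnorms of individual sections gives a bound on energies. The maximal segment satisfies $\|s\|_{\phi_t}\leq\|s\|_{\phi_0}^{1-t}\|s\|_{\phi_1}^t$ almost by definition, so there is no need to identify it with a quantized segment. The same proposition gives the triangle inequality.
\item \emph{An upper bound} (Proposition \ref{prop:convex}). Expanding a determinant in monomials shows that $E$ is convex along Fubini--Study segments.
\item \emph{Separation} (Proposition \ref{prop:sup}). If $v>u$ somewhere, some section is smaller for $v$ than for $u$. Its powers, multiplied by a polynomial subring, yield a positive proportion of all sections, and hence a definite gap in energy. This replaces both the Hodge index estimates and the divisorial points.
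\end{itemize}
Apart from the Hilbert--Samuel formula and the formal properties of $E$, we quote two classical facts: two norms have a common almost orthogonal basis, and the supremum norm of a reduced affinoid algebra is equivalent to its residue norms. For the last sentence of Theorem A, and only there, we also quote a Fujita-type approximation theorem from \cite{RebFS}.

\paragraph{Sources of the ideas.} The envelope formula \eqref{eq:segment}, the passage to $\cE^1(L)$ by decreasing limits, and the deduction of uniqueness from separation are taken from \cite{Reb}. The formula goes back to \cite{RWN} and \cite{DR} in the complex case. Common orthogonal bases are used to study geodesics in \cite{PS}, \cite{Ber}, \cite{Reb} and \cite{BLXZ}, and to study $d_1$ in \cite{BE} and \cite{BJ1}. Lemma \ref{lem:lift} is a form of the bounded distortion theorem of \cite[\S6]{BE}; for the approach through the affine cone, compare \cite{Fang}. Lemma \ref{lem:noether} is a graded form of Noether normalization for affinoid algebras \cite[Chapter 6]{BGR}. Proposition \ref{prop:sup} is akin to the comparison of maximal and expected vanishing orders in \cite{BlJ}, though we have not seen it in the literature.

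\paragraph{Organization of the article.} Section \ref{sec:norms} contains the linear algebra. Section \ref{sec:metrics} gives the definitions and the lower bounds, and Section \ref{sec:fs} the other two inequalities. Section \ref{sec:continuous} treats continuous endpoints. Theorem A is proved in Section \ref{sec:finite}.

\section*{Notation.}

The ground field is $K$, and $K^\circ$ is its valuation ring. The absolute value may be trivial. All norms are ultrametric. The Berkovich space of $X$, which is compact, is written $X\an$.

We put $R_m=H^0(X,mL)$ and $N_m=\dim R_m\sim (L^d)\,m^d/d!$. Passing from $L$ to $kL$ multiplies metrics, energies and distances by $k$, so we assume that $R_1$ generates the ring $\bigoplus_m R_m$. For two functions, $f\wedge g$ is their minimum.

\section{Norms and determinants.}\label{sec:norms}

\subsection{Almost orthogonal bases.}

Let $\zeta$ be a norm on a $K$-vector space $V$ of dimension $N$. The induced norm on the line $\det V$ is
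$$\det\zeta(\omega)=\inf\Big\{\prod_i\zeta(v_i)\ :\ \omega=v_1\wedge\dots\wedge v_N\Big\}.$$
For $c>1$, a basis $(s_i)$ is \emph{$c$-orthogonal} if $\max_i|a_i|\zeta(s_i)\leq c\,\zeta(\sum_i a_is_i)$ for all $a_i\in K$. Any two norms have a common $c$-orthogonal basis. Indeed, diagonalizable norms are dense, and any two of them are diagonal in a common basis \cite[Theorem 1.19, Proposition 1.14]{BE}.

A $c$-orthogonal basis satisfies
\begin{equation}\label{eq:hadamard}
c^{-N}\prod_i\zeta(s_i)\leq\det\zeta(s_1\wedge\dots\wedge s_N)\leq\prod_i\zeta(s_i).
\end{equation}
The second inequality holds for every basis. For the first, let $v_i=\sum_j a_{ij}s_j$ with $\det(a_{ij})=1$. Some permutation $\pi$ has $\prod_i|a_{i\pi(i)}|\geq1$, and $c\,\zeta(v_i)\geq|a_{i\pi(i)}|\zeta(s_{\pi(i)})$ for each $i$.

\subsection{Relative volumes.}

For two norms $\zeta,\zeta'$ on $V$ and a subspace $W$, set
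$$\vol_W(\zeta,\zeta')=\log\frac{\det(\zeta'|_W)}{\det(\zeta|_W)}.$$
This is antisymmetric, decreasing in $\zeta$ and increasing in $\zeta'$.

\begin{lemma}\label{lem:subspace}
If $\zeta\leq\zeta'$, then $\vol_W(\zeta,\zeta')\leq\vol_V(\zeta,\zeta')$.
\end{lemma}
\begin{proof}
Take $c$-orthogonal bases of $W$ and $V/W$ for the norms induced by $\zeta$. Lift the second basis to $V$, increasing norms by a factor at most $c$. This gives a basis of $V$. In the expansion of a vector $v$, the terms along the lifts have norm at most $c^2\zeta(v)$, and so the terms in $W$ have norm at most $c^3\zeta(v)$. The basis is therefore $c^3$-orthogonal.

Letting $c\to1$ in \eqref{eq:hadamard}, we see that $\det\zeta$ is the product of the determinants on $W$ and $V/W$. The same holds for $\zeta'$. Hence $\vol_V-\vol_W$ is the relative volume of the quotient norms, which is nonnegative.
\end{proof}

\section{Metrics, segments and energy.}\label{sec:metrics}

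\subsection{Plurisubharmonic metrics and segments.}

Fix a basis of $R_1$, and let $\refmetric$ be the metric on $L$ for which the largest pointwise norm of a basis vector is everywhere $1$. For $s\in R_m$, write $|s|$ for its pointwise norm with respect to $m\refmetric$. We identify a metric $\phi$ with the function $\phi-\refmetric$ on $X\an$, so that $s$ has pointwise norm $|s|e^{-m\phi}$.

\begin{defi}
A \emph{Fubini--Study segment} is a function on $[0,1]\times X\an$ of the form
\begin{equation}\label{eq:fs}
\psi_t=\max_{0\leq i\leq n}\big(k\mi\log|s_i|+(1-t)\lambda_i+t\lambda_i'\big),
\end{equation}
where the $s_i\in R_k$ have no common zero and $\lambda_i,\lambda_i'\in\bbr$. Taking $\lambda_i=\lambda_i'$ gives the set $\cH$ of \emph{Fubini--Study metrics}.

The set $\PSH(L)$ of \emph{psh metrics} consists of the limits of decreasing nets in $\cH$, except the constant $-\infty$. A \emph{psh segment} is a path $[0,1]\to\PSH(L)$ which is the limit of a decreasing net of Fubini--Study segments. A psh segment $(\phi_t)$ is \emph{maximal} if it dominates every psh segment $(\psi_t)$ with $\psi_0\leq\phi_0$ and $\psi_1\leq\phi_1$.
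\end{defi}

Constants belong to $\cH$. Fubini--Study metrics and segments are stable under adding constants and, after raising sections to a common degree, under finite maxima. We use Dini's lemma in the following form: if a decreasing net of continuous functions on a compact space has limit $\leq g$, with $g$ continuous, then for each $\eps>0$ the net is eventually $\leq g+\eps$.

\begin{lemma}\label{lem:nets}
Let $(g_j)$ be a decreasing net of uniform limits of Fubini--Study segments. Then $\inf_j g_j$ is the limit of a decreasing net of Fubini--Study segments. The same holds for metrics.
\end{lemma}
\begin{proof}
Consider the Fubini--Study segments $\chi$ such that $\chi\geq g_j+\eps$ for some $j$ and some $\eps>0$. For every $j$ and $\eps$, one of them lies between $g_j+\eps/2$ and $g_j+\eps$. This family is therefore directed downwards, with infimum $\inf_j g_j$. The proof for metrics is identical.
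\end{proof}

Together with Dini's lemma, this shows that the continuous psh metrics are exactly the uniform limits of elements of $\cH$.

\subsection{Energy and envelopes.}

The energy of a continuous psh metric is
$$E(\phi)=\frac1{(d+1)(L^d)}\sum_{i=0}^d\int_{X\an}(\phi-\refmetric)\,(dd^c\phi)^i\wedge(dd^c\refmetric)^{d-i}.$$
It is increasing, satisfies $E(0)=0$ and $E(\phi+a)=E(\phi)+a$ for $a\in\bbr$, and is invariant under extension of the ground field \cite[Propositions 8.3 and 9.14]{BE}. The relative energy $E(\phi,\psi)$ of \cite{Reb} is $E(\phi)-E(\psi)$. For a general psh metric, $E(\phi)$ is the infimum of the energies of its continuous psh majorants, and $\cE^1(L)$ is the set where $E>-\infty$.

\begin{lemma}\label{lem:energy}
Let $(\phi^j)$ be a decreasing net of continuous psh metrics with $\ell=\inf_jE(\phi^j)>-\infty$. Its limit $\phi$ lies in $\cE^1(L)$, and $E(\phi)=\ell$.
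\end{lemma}
\begin{proof}
By Dini's lemma, every continuous psh metric $g\geq\phi$ has $E(g)\geq\ell$. Applied to constants, this shows that $\phi\not\equiv-\infty$. So $\phi$ is psh by Lemma \ref{lem:nets}, and $E(\phi)=\ell$.
\end{proof}

For any function $f:X\an\to\bbr\cup\{-\infty\}$ that is bounded above, set
$$P(f)=\sup_\psi\psi,\qquad E(f)=\sup_\psi E(\psi),$$
where $\psi$ runs over the psh metrics below $f$. This extends the energy of psh metrics. Since $f$ and $P(f)$ have the same psh minorants, $E(f)=E(P(f))$. Thus
$$d_1(\phi_0,\phi_1)=E(\phi_0)+E(\phi_1)-2E(\phi_0\wedge\phi_1).$$
If $f$ is continuous, Dini's lemma lets us restrict both suprema to $\psi\in\cH$. This family is directed upwards. If $P(f)$ is continuous as well, the family converges uniformly, so $P(f)$ is psh.

\subsection{The Hilbert--Samuel formula.}

A continuous metric $f$ defines the supnorm $\|s\|_f=\sup_{X\an}|s|e^{-mf}$ on each $R_m$. Supnorms are submultiplicative, satisfy $\|s^p\|_f=\|s\|_f^p$, and decrease as $f$ increases. Moreover $\|s\|_{f\wedge g}=\max(\|s\|_f,\|s\|_g)$, and
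\begin{equation}\label{eq:dictionary}
\|s\|_f\leq e^{-m\lambda}\iff m\mi\log|s|+\lambda\leq f\iff m\mi\log|s|+\lambda\leq P(f).
\end{equation}
The last equivalence holds because $\max(m\mi\log|s|+\lambda,\inf f)\in\cH$. For $W\subset R_m$ we write $\vol_W(f,g)=\vol_W(\|\cdot\|_f,\|\cdot\|_g)$, and we set
$$E_m(f)=\frac{\vol_{R_m}(f,0)}{mN_m}=\frac1{mN_m}\log\frac{\det\|\cdot\|_0}{\det\|\cdot\|_f}.$$

\begin{theorem}[{\cite[Theorem A]{BE}}]\label{thm:hs}
Over any complete non-Archimedean field, $E_m(\phi)\to E(\phi)$ for every continuous psh metric $\phi$.
\end{theorem}

By \eqref{eq:dictionary}, $f$ and $P(f)$ have the same supnorms. Under continuity of envelopes we therefore have
\begin{equation}\label{eq:hs}
E_m(f)\to E(f)\quad\text{for every continuous metric }f.
\end{equation}

\subsection{From sections to energies.}\label{sec:transfer}

In this subsection we assume only that \eqref{eq:hs} holds.

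\begin{prop}\label{prop:transfer}
Let $f,g,h_1,\dots,h_p$ be continuous metrics, and let $\alpha,\beta,\gamma\geq0$ have sum $p$. Suppose that
$$\prod_j\|s\|_{h_j}\leq\|s\|_f^\alpha\,\|s\|_g^\beta\,\|s\|_{f\wedge g}^\gamma$$
for all $m$ and all nonzero $s\in R_m$. Then
$$\sum_jE(h_j)\geq\alpha E(f)+\beta E(g)+\gamma E(f\wedge g).$$
\end{prop}
\begin{proof}
Choose a basis $(s_i)$ of $R_m$ that is $2$-orthogonal for $\|\cdot\|_f$ and $\|\cdot\|_g$. It is then $2$-orthogonal for their maximum $\|\cdot\|_{f\wedge g}$. Put $\omega=s_1\wedge\dots\wedge s_{N_m}$. By \eqref{eq:hadamard} and the hypothesis,
$$\prod_j\det\|\omega\|_{h_j}\leq\prod_{i,j}\|s_i\|_{h_j}\leq2^{pN_m}(\det\|\omega\|_f)^\alpha(\det\|\omega\|_g)^\beta(\det\|\omega\|_{f\wedge g})^\gamma.$$
This is the required inequality for $E_m$, with an error $pm\mi\log2$. Let $m\to\infty$.
\end{proof}

\begin{corollary}\label{cor:triangle}
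If $f,g,h$ are continuous metrics with $f\leq h$ and $g\leq h$, then
\begin{equation}\label{eq:super}
E(f\wedge g)+E(h)\geq E(f)+E(g).
\end{equation}
Consequently, $d_1$ satisfies the triangle inequality on continuous psh metrics.
\end{corollary}
\begin{proof}
Of the two numbers $\|s\|_f$ and $\|s\|_g$, the larger is $\|s\|_{f\wedge g}$ and the smaller is at least $\|s\|_h$. So $\|s\|_{f\wedge g}\|s\|_h\leq\|s\|_f\|s\|_g$, which gives \eqref{eq:super}. Taking $f=\phi_0\wedge\phi_1$, $g=\phi_1\wedge\phi_2$ and $h=\phi_1$, and noting that $f\wedge g\leq\phi_0\wedge\phi_2$, we get
$$E(\phi_0\wedge\phi_2)+E(\phi_1)\geq E(\phi_0\wedge\phi_1)+E(\phi_1\wedge\phi_2).$$
This rearranges to $d_1(\phi_0,\phi_2)\leq d_1(\phi_0,\phi_1)+d_1(\phi_1,\phi_2)$.
\end{proof}

\section{Two inequalities for Fubini--Study metrics.}\label{sec:fs}

Continuity of envelopes is not used in this section.

\subsection{Supnorms on the affine cone.}\label{sec:cone}

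Extending the ground field preserves Fubini--Study metrics and segments, their energies, and the suprema of their differences. To prove an inequality between such quantities, we may thus assume that
\begin{equation}\label{eq:big}
K\text{ is algebraically closed and }|K^\times|=\bbr_{>0}.
\end{equation}
We assume \eqref{eq:big} in this subsection. Constants can then be absorbed into sections, so every $u\in\cH$ can be written
$$u=k\mi\max_{0\leq i\leq n}\log|s_i|,\qquad s_i\in R_k.$$
The ring $B=\bigoplus_mR_{km}$ is a domain, and $Y=\operatorname{Spec}B$ is an affine cone over $X$. Since $X(K)$ is dense in $X\an$, every homogeneous $s\in B$ satisfies
\begin{equation}\label{eq:cone}
\|s\|_u=\sup\big\{|s(y)|\ :\ y\in Y(K),\ \max_i|s_i(y)|\leq1\big\}.
\end{equation}
Write $\|Q\|$ for the Gauss norm of a polynomial $Q$, the largest absolute value of a coefficient. It is multiplicative, and it equals the supremum of $|Q|$ over the points with coordinates in $K^\circ$.

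\begin{lemma}\label{lem:lift}
Suppose that the $s_i$ span $R_k$. There is $C>0$ such that, for all $m$, every $s\in R_{km}$ equals $Q(s_0,\dots,s_n)$ for some homogeneous $Q$ of degree $m$ with $\|Q\|\leq C\|s\|_u$.
\end{lemma}
\begin{proof}
Substituting $s_i$ for $T_i$, degree by degree, maps the Tate algebra $K\langle T_0,\dots,T_n\rangle$ to the completed graded ring $\prod_mR_{km}$, which is a domain. The image $\mathcal A$ is thus a reduced affinoid algebra containing $B$. On a reduced affinoid algebra, the residue norm is at most a constant times the supremum norm over the maximal ideals \cite[Theorem 6.2.4/1]{BGR}.

A maximal ideal of $\mathcal A$ gives a point $y\in Y(K)$ with all $|s_i(y)|\leq1$. By \eqref{eq:cone}, the supremum norm of $s$ in $\mathcal A$ is at most $\|s\|_u$. Hence $s$ lifts to a power series of Gauss norm at most $C\|s\|_u$, with $C$ independent of $s$. Let $Q$ be its part of degree $m$.
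\end{proof}

\begin{lemma}\label{lem:noether}
There are $d+1$ algebraically independent elements of $R_k$ such that the polynomial ring $A\subset B$ they generate satisfies
$$\|as\|_u=\|a\|_u\|s\|_u\quad\text{for all homogeneous }a\in A,\ s\in B.$$
\end{lemma}
\begin{proof}
We first show that $d+1$ sections suffice to define $u$. If $n>d$, a dimension count gives a homogeneous relation $Q(s_0,\dots,s_n)=0$ with $\|Q\|=1$. The residue field is infinite, so $|Q(c_0,\dots,c_{n-1},1)|=1$ for some $c_i\in K^\circ$. Replace $s_i$ by $s_i-c_is_n$ for $i<n$, which does not change $u$. The relation still has coefficients in $K^\circ$, and the pure power of $s_n$ now has a unit coefficient. This forces $|s_n|\leq\max_{i<n}|s_i|$ everywhere, so $s_n$ can be dropped.

We may thus take $n=d$. As $L$ is ample, the morphism $(s_0:\dots:s_d):X\to\mathbb P^d$ is finite and surjective. So $A=K[s_0,\dots,s_d]$ is a polynomial ring and $B$ is finite over $A$.

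Let $F=T^e+a_1T^{e-1}+\dots+a_e$ be the minimal polynomial of $s$ over the fraction field of $A$. Since $A$ is normal, $a_j\in A$ and $A[s]=A[T]/(F)$. Since $B$ is finite over $A[s]$, the values of $s$ on the fibre of $Y$ above $z\in K^{d+1}$ are exactly the roots of $F(z,T)$. The largest absolute value of a root is $\max_j|a_j(z)|^{1/j}$, so \eqref{eq:cone} gives
$$\|s\|_u=\max_j\|a_j\|^{1/j}.$$
Replacing $s$ by $as$, with $a\neq0$, replaces $a_j$ by $a^ja_j$. Hence $\|as\|_u=\|a\|\,\|s\|_u$, and the case $s=1$ shows that $\|a\|=\|a\|_u$.
\end{proof}

\subsection{Convexity of the energy.}

\begin{prop}\label{prop:convex}
Every Fubini--Study segment satisfies
$$E(\psi_t)\leq(1-t)E(\psi_0)+tE(\psi_1).$$
\end{prop}
\begin{proof}
Assume \eqref{eq:big}, write the segment as in \eqref{eq:fs}, and fix $t$. Adding sections with very negative constants does not change the segment, so we may assume that the $s_i$ span $R_k$. After rescaling them, we may also assume that $(1-t)\lambda_i+t\lambda_i'=0$. Then $\psi_t=k\mi\max_i\log|s_i|$.

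The function $q(s)=\|s\|_{\psi_0}^{1-t}\|s\|_{\psi_1}^t$ is submultiplicative, and $q(s_i)\leq1$ by \eqref{eq:dictionary}. So $q\leq1$ on all monomials in the $s_i$. By Lemma \ref{lem:lift}, if $k$ divides $m$, every $\sigma\in R_m$ is a finite sum of terms $\sigma'\in R_m$ with $q(\sigma')\leq C\|\sigma\|_{\psi_t}$.

Let $\omega=\sigma_1\wedge\dots\wedge\sigma_{N_m}$ be nonzero, and expand each $\sigma_i$ in this way. By the ultrametric inequality, one of the resulting products $\sigma_1'\wedge\dots\wedge\sigma'_{N_m}$ equals $b\,\omega$ with $|b|\geq1$. Therefore
$$(\det\|\omega\|_{\psi_0})^{1-t}(\det\|\omega\|_{\psi_1})^t\leq\prod_iq(\sigma_i')\leq C^{N_m}\prod_i\|\sigma_i\|_{\psi_t}.$$
Taking the infimum over all decompositions of $\omega$ gives
$$E_m(\psi_t)\leq(1-t)E_m(\psi_0)+tE_m(\psi_1)+m\mi\log C.$$
We conclude by Theorem \ref{thm:hs}.
\end{proof}

\subsection{Separation.}

\begin{prop}\label{prop:sup}
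Let $u\in\cH$ be defined by sections of $kL$, and set $\theta=1/(k^d(L^d))$. For every $v\in\cH$, every constant $M\geq\max(u,v)$ and every integer $r\geq2$,
$$\theta\,(r-1)\sup(v-u)\leq r^{d+1}\big(E(v)-E(u\wedge v)\big)+M-E(v).$$
\end{prop}
\begin{proof}
It suffices to prove this with $E(w)$ in place of $E(u\wedge v)$, for each $w\in\cH$ with $w\leq u\wedge v$. We may then assume \eqref{eq:big}.

Let $\delta=\sup(v-u)$. Among the terms defining $v$, choose one, say $l\mi\log|\sigma_0|+\lambda$, which equals $v$ at a point where $v-u=\delta$. Then
$$\|\sigma_0\|_u\geq e^{l(\delta-\lambda)}\geq e^{l\delta}\|\sigma_0\|_v.$$
Let $m$ be a multiple of $kl$. Let $\sigma\in R_{(r-1)m}$ be the appropriate power of $\sigma_0$, and put $W=A\cap R_m$, with $A$ as in Lemma \ref{lem:noether}.

The isomorphism $W\to\sigma W\subset R_{rm}$ multiplies $u$-norms by exactly $\|\sigma\|_u$, and $v$-norms by at most $\|\sigma\|_v$. Since $\|\sigma\|_u\geq e^{(r-1)m\delta}\|\sigma\|_v$, we obtain
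\begin{align*}
(r-1)\,m\,\delta\dim W&\leq\vol_{\sigma W}(v,u)+\vol_W(u,v)\\
&\leq\vol_{\sigma W}(v,w)+\vol_W(M,v)\\
&\leq\vol_{R_{rm}}(v,w)+\vol_{R_m}(M,v).
\end{align*}
The second line uses $w\leq u\leq M$. The third uses $w\leq v\leq M$ and Lemma \ref{lem:subspace}. Now divide by $mN_m$ and let $m\to\infty$. We have $\dim W=\binom{m/k+d}{d}\sim\theta N_m$ and $N_{rm}\sim r^dN_m$, so Theorem \ref{thm:hs} gives the result.
\end{proof}

\begin{corollary}\label{cor:separation}
If $\phi\in\PSH(L)$ and $\psi\in\cE^1(L)$ satisfy $E(\phi\wedge\psi)=E(\psi)$, then $\psi\leq\phi$. In particular, two comparable psh metrics with the same finite energy coincide.
\end{corollary}
\begin{proof}
Fix $u\in\cH$ with $u\geq\phi$, and a net $(v^j)$ in $\cH$ decreasing to $\psi$. After passing to a tail of the net, some constant $M$ bounds $u$ and all the $v^j$ from above. Since $E(\psi)\leq E(u\wedge v^j)\leq E(v^j)\to E(\psi)$, Proposition \ref{prop:sup} gives in the limit
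$$\theta\,(r-1)\sup(\psi-u)\leq M-E(\psi).$$
Letting $r\to\infty$ yields $\psi\leq u$. Finally, $\phi$ is the infimum of all such $u$.
\end{proof}

\section{Geodesics between continuous psh metrics.}\label{sec:continuous}

In this section we assume continuity of envelopes.

\subsection{Statement for continuous endpoints.}

\begin{theorem}\label{thm:continuous}
Let $\phi_0,\phi_1$ be continuous psh metrics, and set
\begin{equation}\label{eq:segment}
\phi_t=\sup_{\tau\in\bbr}\big(P(\phi_0,\phi_1-\tau)+t\tau\big).
\end{equation}
Then:
\begin{enumerate}
\item $(\phi_t)$ joins $\phi_0$ to $\phi_1$ and is a uniform limit of Fubini--Study segments;
\item it is a maximal psh segment;
\item $E(\phi_t)=(1-t)E(\phi_0)+tE(\phi_1)$;
\item $d_1(\phi_t,\phi_{t'})=|t-t'|\,d_1(\phi_0,\phi_1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:continuous}.}

\begin{proof}[Proof of (1) and (2)]
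Each term of \eqref{eq:segment} is at most $(1-t)\phi_0+t\phi_1$. Let $D=\sup|\phi_0-\phi_1|$. The term of index $\tau$ equals $\phi_0+t\tau$ if $\tau\leq-D$, and $\phi_1-(1-t)\tau$ if $\tau\geq D$. So the endpoints are correct, and we may restrict to $\tau\in[-D,D]$. The terms are $1$-Lipschitz in $\tau$, so finitely many of them approximate the supremum uniformly. As each $P(\phi_0,\phi_1-\tau)$ is a uniform limit of elements of $\cH$, this proves (1). By Lemma \ref{lem:nets}, $(\phi_t)$ is a psh segment.

Suppose that $s\in R_m$ satisfies $m\mi\log|s|+\lambda\leq\phi_0$ and $m\mi\log|s|+\lambda'\leq\phi_1$. With $\tau=\lambda'-\lambda$, \eqref{eq:dictionary} gives $m\mi\log|s|+\lambda\leq P(\phi_0,\phi_1-\tau)$, and hence
\begin{equation}\label{eq:line}
m\mi\log|s|+(1-t)\lambda+t\lambda'\leq\phi_t.
\end{equation}
Applying this to each term of \eqref{eq:fs}, we see that $(\phi_t)$ dominates every Fubini--Study segment whose endpoints lie below $\phi_0$ and $\phi_1$.

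Let now $(\psi_t)$ be a psh segment with such endpoints, and let $(\psi^j_t)$ be Fubini--Study segments decreasing to it. Given $\eps>0$, Dini's lemma provides $j$ with $\psi^j_0-\eps\leq\phi_0$ and $\psi^j_1-\eps\leq\phi_1$. Then $\psi_t\leq\psi_t^j\leq\phi_t+\eps$, which proves (2).
\end{proof}

\begin{proof}[Proof of (3) and (4)]
By \eqref{eq:dictionary}, inequality \eqref{eq:line} says that $\|s\|_{\phi_t}\leq\|s\|_{\phi_0}^{1-t}\|s\|_{\phi_1}^t$. For $t\leq t'$, the larger of the bounds at $t$ and $t'$ gives
$$\|s\|_{\phi_t\wedge\phi_{t'}}\leq\|s\|_{\phi_0}^{1-t'}\,\|s\|_{\phi_1}^{t}\,\|s\|_{\phi_0\wedge\phi_1}^{t'-t}.$$
Proposition \ref{prop:transfer} turns this into
\begin{equation}\label{eq:lower}
E(\phi_t\wedge\phi_{t'})\geq(1-t')E(\phi_0)+tE(\phi_1)+(t'-t)E(\phi_0\wedge\phi_1).
\end{equation}
The case $t=t'$ is the inequality $\geq$ in (3). The reverse inequality follows from (1) and Proposition \ref{prop:convex}.

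Substituting (3) and \eqref{eq:lower} into the definition of $d_1$, we find $d_1(\phi_t,\phi_{t'})\leq(t'-t)\,d_1(\phi_0,\phi_1)$. By Corollary \ref{cor:triangle},
$$d_1(\phi_0,\phi_1)\leq d_1(\phi_0,\phi_t)+d_1(\phi_t,\phi_{t'})+d_1(\phi_{t'},\phi_1)\leq d_1(\phi_0,\phi_1).$$
Each of the three upper bounds is therefore attained, which proves (4).
\end{proof}

\section{Geodesics between finite-energy metrics.}\label{sec:finite}

We assume continuity of envelopes, except in Section \ref{sec:noenvelope}. Given finitely many $\phi_i\in\cE^1(L)$, we choose nets $(u_i^j)_j$ in $\cH$ decreasing to them. We may take these nets to have a common index set and a common constant upper bound $M$.

\subsection{Proof of Theorem A, (1).}\label{sec:metric}

\begin{lemma}\label{lem:limit}
If a net of continuous metrics $f_j$ decreases to $f$, then $E(f_j)\to E(f)$. If this limit is finite, then $P(f)\in\cE^1(L)$.
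\end{lemma}
\begin{proof}
Let $\ell=\inf_jE(f_j)$. As $E(f)\leq\ell$, we may assume that $\ell$ is finite. By Lemma \ref{lem:energy}, the continuous psh metrics $P(f_j)$ decrease to some $\rho\in\cE^1(L)$ of energy $\ell$. Since $P(f)\leq\rho\leq f$, we have $\rho=P(f)$.
\end{proof}

\begin{proof}[Proof of Theorem A, (1)]
By \eqref{eq:super},
$$E(u_0^j\wedge u_1^j)\geq E(\phi_0)+E(\phi_1)-M.$$
Lemma \ref{lem:limit} shows that $P(\phi_0,\phi_1)\in\cE^1(L)$, and that $d_1(\phi_0,\phi_1)$ is finite and equal to $\lim_jd_1(u_0^j,u_1^j)$. The triangle inequality thus follows from Corollary \ref{cor:triangle}.

Clearly $d_1$ is symmetric and vanishes on the diagonal. It is the sum of the two nonnegative numbers $E(\phi_i)-E(\phi_0\wedge\phi_1)$. If both vanish, Corollary \ref{cor:separation} gives $\phi_0\leq\phi_1$ and $\phi_1\leq\phi_0$.
\end{proof}

\subsection{Proof of Theorem A, (2) to (5).}

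\begin{proof}
Let $(\phi_t^j)$ be the segment \eqref{eq:segment} joining $u_0^j$ to $u_1^j$. These segments decrease with $j$. Their limit $(\phi_t)$ has endpoints $\phi_0$ and $\phi_1$. By Theorem \ref{thm:continuous}(3) and Lemma \ref{lem:energy}, we have $\phi_t\in\cE^1(L)$ and
$$E(\phi_t)=(1-t)E(\phi_0)+tE(\phi_1).$$
By Lemma \ref{lem:nets}, $(\phi_t)$ is a psh segment. A psh segment with endpoints below $\phi_0$ and $\phi_1$ lies below every $(\phi_t^j)$, by Theorem \ref{thm:continuous}(2), and hence below $(\phi_t)$. This proves (2), (3) and the first half of (5).

Lemma \ref{lem:limit} gives $d_1(\phi_t^j,\phi_{t'}^j)\to d_1(\phi_t,\phi_{t'})$, so (4) follows from Theorem \ref{thm:continuous}(4).

Finally, let $(\psi_t)$ be a psh segment from $\phi_0$ to $\phi_1$ along which $E$ is affine. Then $\psi_t\leq\phi_t$ and $E(\psi_t)=E(\phi_t)$, so $\psi_t=\phi_t$ by Corollary \ref{cor:separation}.
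\end{proof}

\subsection{The distance without continuity of envelopes.}\label{sec:noenvelope}

In showing that $d_1$ is a distance, we used continuity of envelopes only for \eqref{eq:hs} and for the convergence $E(f_j)\to E(f)$ in Lemma \ref{lem:limit}. We now prove \eqref{eq:hs} in general, prove the convergence for sequences, and check that sequences suffice.

We quote the following approximation theorem, which rests on the Okounkov body method of \cite{CM}. Let $f$ be a continuous metric. When $k$ divides $m$, give $R_k^{\otimes m/k}$ the tensor power of $\|\cdot\|_f$, and let $\zeta_{k,m}$ be the quotient norm on $R_m$ under multiplication.

\begin{theorem}[{\cite[Theorem 9.8]{BE}, \cite[Theorem C]{RebFS}}]\label{thm:fujita}
The limits
$$\lim_mE_m(f)\qquad\text{and}\qquad\eta_k=\lim_{m\to\infty,\ k\mid m}\frac{\vol_{R_m}(\|\cdot\|_f,\zeta_{k,m})}{mN_m}$$
exist, and $\eta_k\to0$ as $k\to\infty$.
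\end{theorem}

Theorem C of \cite{RebFS} does not assume continuity of envelopes. It is stated for a pair of bounded graded norms. Here the first is given by the supnorms of $f$. The second is any graded norm generated in degree one, which the approximation leaves unchanged.

\begin{proof}[Proof of the last assertion of Theorem A]
\emph{Step 1: \eqref{eq:hs} holds.} (Compare \cite{BJ1} in the trivially valued case.) Theorem \ref{thm:hs}, applied to the Fubini--Study minorants of $f$, gives $\lim_mE_m(f)\geq E(f)$.

Conversely, let $(s_i)$ be a $2$-orthogonal basis of $R_k$ for $\|\cdot\|_f$, and put $u=k\mi\max_i\log(|s_i|/\|s_i\|_f)$. Then $u\in\cH$, $u\leq f$, and $\|\cdot\|_u\leq2\|\cdot\|_f$ on $R_k$. By submultiplicativity, $\|\cdot\|_u\leq2^{m/k}\zeta_{k,m}$ on $R_m$. Hence
$$\lim_mE_m(f)\leq E(u)+k\mi\log2+\eta_k\leq E(f)+k\mi\log2+\eta_k.$$
Letting $k\to\infty$ proves \eqref{eq:hs}. The results of Section \ref{sec:transfer} are now available.

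\medskip\noindent\emph{Step 2: if a sequence of continuous metrics $f_j$ decreases to $f$, then $E(f_j)\to E(f)$.} We may assume that $\ell=\inf_jE(f_j)$ is finite. Fix $\eps>0$. We construct a decreasing sequence $w_j\in\cH$ with
$$w_j\leq f_j,\qquad E(w_j)>E(f_j)-\eps.$$
The first term exists by the definition of $E(f_1)$. Given $w_j$, inequality \eqref{eq:super} yields
$$E(w_j\wedge f_{j+1})\geq E(w_j)+E(f_{j+1})-E(f_j)>E(f_{j+1})-\eps,$$
so $w_{j+1}$ can be chosen below $w_j\wedge f_{j+1}$. By Lemma \ref{lem:energy}, $\inf_jw_j$ is a psh minorant of $f$ with energy at least $\ell-\eps$. Thus $E(f)=\ell$.

\medskip\noindent\emph{Step 3: sequences suffice.} (Compare \cite{BJ2} in the trivially valued case.) Let $\phi\in\cE^1(L)$. From a net in $\cH$ decreasing to $\phi$, extract a decreasing sequence whose energies tend to $E(\phi)$. Its limit dominates $\phi$ and has the same energy, so it equals $\phi$ by Corollary \ref{cor:separation}.

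We may therefore take the $(u_i^j)_j$ to be sequences. With Step 2 in place of Lemma \ref{lem:limit}, the argument of Section \ref{sec:metric} shows that $d_1$ is finite and is a distance on $\cE^1(L)$.
\end{proof}

\end{document}
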